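\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\h}{\mathsf{h}}
\newcommand{\hc}{\mathsf{hc}}
\newcommand{\dom}{\mathit{Dom}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\env}[1]{\mathcal{C}\langle #1\rangle}
\newcommand{\kt}{k_{\mathsf t}}
\newcommand{\kc}{k_{\mathsf c}}
\newcommand{\kd}{k_{\mathsf d}}

\title{The Optimal Streaming Memory of\\ Nested Word Transductions Is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the memory needed to evaluate in one pass any transduction from nested words to words that is definable in monadic second-order logic (MSO). As a function of the height $h$ of the input, the optimal memory is $\Theta(h^k)$ or $\Theta(h^k\log h)$ for some integer $k\ge0$, or it is $2^{\Theta(h)}$, or it admits no bound at all. Every case occurs, the case and the integer $k$ can be computed, and one evaluation algorithm attains the optimum in all cases. In particular, it is decidable whether memory polynomial in the height suffices. These results are new already for visibly pushdown transducers. We also compute the optimal memory as a function of the length of the input and of its current height.
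\end{abstract}

\section*{Introduction}

A program that transforms a tree-structured document in one pass has to remember something about the tags that are still open, and something about the output that it cannot yet emit. Documents are often long but shallow, so it is natural to measure this memory against their \emph{height}, or nesting depth. The basic question of static analysis is then: given a transformation, how much memory does its best one-pass evaluator need, and how do we build that evaluator?

Filiot, Gauwin, Reynier and Servais~\cite{FGRS19} studied this question for functional visibly pushdown transducers (VPTs). They decide three qualitative properties: whether the memory can be bounded by a constant (BM), by some function of the height (HBM), or by some function of the current height (OBM). Their evaluator uses exponential memory on HBM transductions and quadratic memory on OBM transductions. They single out memory \emph{polynomial} in the height as a stronger requirement than HBM, and OBM is a sufficient condition for it. They also propose to extend the analysis to MSO transductions. Unlike VPTs, these can copy, reverse and reorder parts of a document.

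We answer the quantitative question, for all MSO transductions.

\subsection*{Contributions}

Our main result (Theorem~\ref{thm:main}) states that the optimal memory of an MSO transduction, as a function of the height $h$, has one of the orders of growth
\[
1,\quad \log h,\quad h,\quad h\log h,\quad h^2,\quad h^2\log h,\quad h^3,\quad\dots,\quad 2^{\Theta(h)},\quad \infty,
\]
and that one can compute which. Each of them is realised by a VPT. The lower bounds hold against all deterministic one-pass algorithms and for all large $h$. Thus polynomial memory is decidable, and nothing lies between polynomial and exponential memory.

We also decide BM, HBM and OBM for MSO transductions (Theorem~\ref{thm:qual}). In terms of the length of the input, the optimal memory is constant, logarithmic or linear. The same trichotomy holds for OBM transductions in terms of the current height (Theorem~\ref{thm:length}). In particular, the quadratic bound of~\cite{FGRS19} becomes linear.

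A single algorithm achieves all the upper bounds. It does not store pending output, which can be exponentially longer than the optimal memory. It stores a shortest expression $w_1^{j_1}\cdots w_r^{j_r}$ for a word that is equivalent to the input read so far. We show that if this expression is long, then the input contains one of three patterns, and that each pattern forces any algorithm to use as much memory. The main difficulty comes from the pending calls. Different levels of the stack may be revealed by different continuations, and moving a pending call changes which return it will be matched with. Lemmas~\ref{lem:spineamp} and~\ref{lem:shift} handle these two problems.

\subsection*{Related Work}

The closest work is~\cite{FGRS19}, whose model of evaluation we adopt. On flat words, constant memory means sequentiality. It is decidable for one-way transducers~\cite{Cho77}, and hence, by one-way definability~\cite{FGRS13,BGMP18}, for two-way transducers. MSO transductions of nested words can be evaluated in one pass with memory linear in the length~\cite{AD17}, and with two-way access with memory linear in the height~\cite{DFRT16}. Lower bounds in terms of the height are known for XPath filtering~\cite{GKS07}. Space trichotomies in terms of the window length are known for regular and for visibly pushdown languages over sliding windows~\cite{GHL16,Gan19}. Gallot, Lhote and Nguyen~\cite{GLN25} compute the growth of the output size of tree transducers in terms of the input size. We know of no earlier classification of the one-pass memory of transductions in terms of height.

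We borrow several tools. The equivalence of prefixes is the one that underlies minimal sequential transducers~\cite{Cho03}, and canonical representatives of visibly pushdown configurations appear in~\cite{BLS06}. Comparing outputs by counting positions follows~\cite{EM06,FGRS19}, and the logic we use for it is essentially that of~\cite{KR03}. Lemma~\ref{lem:pump} combines a variant of the pumping of idempotent loops in~\cite{BGMP18} with a free group analogue of a theorem of Saarela~\cite{Saa15}, which is also used in~\cite{FGRS19}. Lemma~\ref{lem:tests} is the usual argument for Ehrenfeucht compactness~\cite{AL85,Gub86}. Lemma~\ref{lem:shift} uses the classical fact that a cancellative semigroup without free subsemigroups of rank two has common multiples.

\section{Nested Words and MSO Transductions}\label{sec:prelim}

\subsection*{Words and nested words}
The input alphabet $\Sigma$ consists of call, return and internal letters~\cite{AM09}. A word is \emph{well-nested} if its calls and returns are balanced like brackets. By a \emph{prefix} we mean a prefix of a well-nested word. Prefixes are closed under concatenation. The \emph{current height} $\hc(u)$ of a prefix $u$ is its number of pending (unmatched) calls. Its \emph{height} $\h(u)$ is the largest current height of a prefix of $u$.

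\subsection*{MSO transductions}
MSO formulas on well-nested words use the labels, the order and the matching relation. An \emph{MSO transduction} is a partial function $f$ from well-nested words to $\Gamma^*$ whose output positions are taken among a fixed number of copies of the input positions and end markers. Its domain and the presence, labels and order of the output positions are given by MSO formulas. Every functional VPT defines such a function, since MSO can select the lexicographically least accepting run.

MSO transductions from trees to words are effectively computed by deterministic tree-walking transducers with MSO tests~\cite[Chapter~8]{CE12}; see also~\cite{DFRT16}. Through the first-child next-sibling encoding, this gives the following \emph{walker} for $f$. MSO formulas assign to each input position a colour from a finite set. A deterministic finite-state head reads colours, moves to an adjacent position or along a matching edge, and emits a word at each move. On $w\in\dom(f)$ it starts and halts on the left end marker and emits $f(w)$.

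We fix $f$ and its walker. Constants may depend on $f$, including those hidden by $O$ and $\Omega$.

\subsection*{Turing transducers}
As in~\cite{FGRS19}, an evaluator for $f$ is a deterministic \emph{Turing transducer}, with a one-way input tape, a write-only output tape and a work tape. It accepts exactly $\dom(f)$, with output $f(w)$ on $w\in\dom(f)$. Only the work tape counts as memory. The transduction is \emph{BM} if some evaluator uses bounded memory. It is \emph{HBM} (resp.\ \emph{OBM}) if, for some evaluator, the memory in use when exactly $u$ has been read is bounded by a function of $\h(u)$ (resp.\ of $\hc(u)$).

\subsection*{Delays and equivalent prefixes}
The \emph{delay} of a pair of words is the element
\[
\delta(w_1,w_2)=f(w_1)^{-1}f(w_2)
\]
of the free group over $\Gamma$. It is $\bot$ if $w_1$ or $w_2$ is outside $\dom(f)$. Two prefixes are \emph{equivalent}, written $u\sim u'$, if $\delta(uv_1,uv_2)=\delta(u'v_1,u'v_2)$ for all $v_1,v_2\in\Sigma^*$. A \emph{class} is a class of this right congruence.

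A prefix $u$ is \emph{live} if $uv\in\dom(f)$ for some $v$. In that case $\hat f(u)$ denotes the longest common prefix of the words $f(uv)$. Equivalent live prefixes have the same current height. They also have the same \emph{residual} $v\mapsto\hat f(u)^{-1}f(uv)$. Indeed, the value of the residual at $v$ is the longest word $a$ such that some $\delta(uv,uv')$ has reduced form $a^{-1}b$ with $a,b\in\Gamma^*$.

If an evaluator has the same state and work tape configuration after reading $u$ and $u'$, then $u\sim u'$. So on a set of prefixes that meets $n$ classes it needs memory $\Omega(\log n)$. All our lower bounds are obtained by counting classes.

\subsection*{Contexts, types and pieces}
A \emph{context} is a pair $K=(w,w')$ such that $ww'$ is well-nested. For well-nested $x$ we put $K[x]=wxw'$, and the product of contexts is defined by $KL[x]=K[L[x]]$. We identify a well-nested word $x$ with the context $(x,\epsilon)$.

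Consider $K$ in a word $CK[x]$. Fix a quantifier rank large enough to express the domain and the colours. By the composition theorem for MSO, the colours in $K$ depend only on $K$ and on the MSO types of $C$ and $x$ of that rank. We call this pair of MSO types a \emph{surrounding}. No matching edge leaves $K$, so the head enters and leaves $K$ only through the ends of $w$ and $w'$. An empty component is crossed without output. An \emph{entry} or \emph{exit} consists of one of the four ends and a state.

The \emph{type} $\mu(K)$ records the MSO type of $K$, which of its components are empty, and, for each surrounding, the partial map from entries to exits. For each surrounding and entry, the word emitted until the exit is a \emph{piece} of $K$; the piece is empty if there is no exit. Every context thus has a tuple of $m$ pieces, for a constant $m$.

\begin{lem}\label{lem:subst}
Let $K_1,\dots,K_r$ be contexts occupying disjoint sets of positions of a context $K$, and replace each by a context of the same type. Then $\mu(K)$ is unchanged. Each piece of $K$ is a concatenation of fixed words and of pieces of the $K_i$, each used at most once, and the arrangement is unchanged. If $K=K_1\cdots K_r$, there are no fixed words and the arrangement depends only on the types. The analogous statements hold for the membership of a well-nested word in $\dom(f)$ and for its image.
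\end{lem}

\begin{proof}
By composition, the replacement preserves the MSO type of $K$, the colours outside the $K_i$ and the surroundings of the $K_i$. It preserves their entry-to-exit maps, hence the walk outside them. A deterministic walk that exits or halts uses no entry twice.
\end{proof}

In particular, $\mu$ is a morphism into a finite computable monoid. Also, a live prefix $u$ has a completion $uv\in\dom(f)$ of length $O(|u|+1)$ and height $\h(u)+O(1)$: replace each maximal well-nested factor of $v$ by a shortest word of its type. Our lower bounds therefore remain valid if memory is charged only on inputs in $\dom(f)$.

A \emph{bicontext} is a pair of contexts. Products, types and pieces of bicontexts are taken componentwise, and a context $K$ is identified with $(K,K)$. A set of (bi)contexts is \emph{balanced} if its elements have the same type and their corresponding pieces have the same lengths. A \emph{buffer} is a product of at least four (bi)contexts of one idempotent type. An \emph{environment} $\mathcal C$ consists of a bicontext $C$ and a pair $x$ of well-nested words, and we write $\env{K}=\delta(CK[x])$.

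\subsection*{Closings}
A \emph{closing letter} is a pair $(w_1r_1,w_2r_2)$, where the $w_i$ are well-nested and the $r_i$ are returns. A \emph{closing} of a prefix $z$ is a sequence $t$ of $\hc(z)$ closing letters, the $i$-th of which closes the $i$-th pending call. Let $t^{(1)},t^{(2)}$ be the concatenations of the first and second components, from the last letter to the first. We put $z\otimes t=((z,t^{(1)}),(z,t^{(2)}))$, so that
\[
zz'\otimes tt'=(z\otimes t)(z'\otimes t').
\]
A \emph{spine environment} with prefixes $\alpha,\beta$ is an environment that sends $K$ to the delay of the pair $(\alpha\otimes t)K(\beta\otimes t')[\epsilon]$, extended on the right by a fixed pair of well-nested words. In such an environment,
\[
\env{z\otimes t''}=\delta(\alpha z\beta v_1,\alpha z\beta v_2),
\]
where $v_1,v_2$ depend on $t''$ but not on $z$. Every pair of continuations that make $\alpha z\beta$ well-nested arises in this way.

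The \emph{profile} $\tau(z)$ is the set of all types $\mu(z\otimes t)$. It satisfies $\tau(zz')=\tau(z)\tau(z')$. Let $\Lambda$ be the finite set of closing letters in which each $w_i$ is a fixed representative of its type. Closings over $\Lambda$ realise all of $\tau(z)$.

Fix $\ell\ge1$ such that each idempotent profile of a prefix with $\hc>0$ is also the profile of a prefix with $\hc=\ell$. To compute $\ell$, choose one prefix for each such profile and take powers. Let $\mathcal P$ be the finite set of infinite words over $\Lambda$ of period $\ell$. For $\theta\in\mathcal P$, the bicontext $z\otimes\theta$ uses the first $\hc(z)$ letters of $\theta$. Put
\[
\nu(z)=\bigl(\min(\hc(z),1),\ \hc(z)\bmod\ell,\ \tau(z),\ (\mu(z\otimes\theta))_{\theta\in\mathcal P}\bigr).
\]
As $\mathcal P$ is closed under shifts, $\nu$ is a morphism into a finite monoid.

By Ramsey's theorem we can fix $N\ge4$ such that every product of $N$ bicontexts splits into three consecutive nonempty groups of factors, the middle one of which is a buffer. A \emph{spine buffer} is a product of $N$ prefixes with the same idempotent profile.

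\subsection*{Trees and loops}
We identify a prefix with its first-child next-sibling tree. The tree of $\epsilon$ is a leaf. If $a$ is internal or a pending call, the tree of $aw$ has a root $a$ with the single subtree $w$. If $c$ is matched with $r$, the tree of $cwrw'$ has a root $(c,r)$ with subtrees $w$ and $w'$. The rightmost branch is the \emph{spine}; it contains all pending calls. The \emph{tree height} of $u$ is the number of nodes on a longest branch, and it is at least $\h(u)$.

Let $q$ be a strict descendant of $p$, both on the spine or both off it. The \emph{segment} with \emph{top} $p$ and \emph{bottom} $q$ is the subtree at $p$ minus the subtree at $q$. It consists of an \emph{axis}, the path from $p$ to the parent of $q$, and of \emph{side subtrees}. An off-spine segment is a context $K$, and its \emph{kind} is $\mu(K)$. A spine segment is a prefix $z$, and its kind is $\nu(z)$. These two sorts of kinds are regarded as distinct.

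A segment is \emph{closed} if it contains no pending call, in which case it is a context. It is \emph{horizontal} if this context has the form $(w,\epsilon)$.

\begin{defi}
A \emph{loop} is a segment $EzE'$, where $E$ and $E'$ are products of $N$ segments each, and these $2N$ segments and the \emph{core} $z$ all have the same idempotent kind. It \emph{surrounds} the nodes in the side subtrees of its core. Loops $L_1,\dots,L_k$ are \emph{nested} if each surrounds the top of the next. They are nested \emph{around} a node if moreover $L_k$ surrounds it. The \emph{rank} of a node is the largest number of loops nested around it.
\end{defi}

Rank does not decrease along a branch. Among nested loops, only the outermost can lie on the spine. By Ramsey's theorem there is a computable function $\rho$ with the following property: given $\rho(r)$ nodes on a branch, there is a loop whose $2N+1$ factors have their tops and bottoms among these nodes, and whose core has at least $r$ of them on its axis. We put $k_0=\rho(1)+1$.

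\section{Online Evaluation Algorithm of MSO Transductions}\label{sec:algo}

\subsection{Compact representation}

A \emph{description} of a word is an expression $w_1^{j_1}\cdots w_r^{j_r}$ for it, with explicit words $w_i$ and binary exponents. Its size is its length as a string. Let $\kappa(u)$ be the least size of a description of a prefix equivalent to $u$. A description of size $s$ denotes a word of length $2^{O(s)}$, whose letters can be accessed in space $O(s)$. So we need to handle prefixes in logarithmic space.

A \emph{counting property} of a finite labelled binary tree and of integers $\bar\imath$ has the form
\[
\exists X_1\dots\exists X_r\ \bigl(\varphi(X_1,\dots,X_r)\wedge\psi(|X_1|,\dots,|X_r|,\bar\imath)\bigr),
\]
where $\varphi$ is an MSO formula and $\psi$ is a Presburger formula. Counting properties are effectively closed under conjunction, disjunction, existential quantification and inverse images by MSO transductions of trees. We use two known facts.
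\begin{itemize}
\item The vectors $(|X_1|,\dots,|X_r|)$ of the solutions of $\varphi$, over all trees, form an effectively semilinear set. This is Parikh's theorem applied to a tree automaton for $\varphi$ (see~\cite{KR03,EM06}). Hence satisfiability of counting properties is decidable.
\item For fixed $\varphi$, the number of solutions with each cardinality vector in a given tree is computable in logarithmic space~\cite{EJT10}. Hence a fixed counting property can be tested in logarithmic space, for polynomially bounded $\bar\imath$.
\end{itemize}

Let $u=u_0c_1u_1\cdots c_du_d$ and $u'=u'_0c'_1u'_1\cdots c'_du'_d$, where the $c_i,c'_i$ are the pending calls. We encode them by a binary tree $\langle u,u'\rangle$ with a backbone of $d+1$ levels. Level $i$ carries $c_i$, $c_i'$ and the trees of $u_i$ and $u'_i$. This tree is computable from the two words in logarithmic space.

\begin{lem}\label{lem:count}
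The following are effectively counting properties of $\langle u,u'\rangle$ and $i$: $u\not\sim u'$; $u$ is live; $u\in\dom(f)$; $u$ is live and $|\hat f(u)|<i$; the $i$-th letter of $f(u)$ is $b$; the $i$-th letter of some $f(uv)$ is $b$.
\end{lem}

\begin{proof}
First extend the tree by two continuations $v_1,v_2$, attaching each closing letter to its level and the final well-nested words to level $0$. The four words $uv_1,uv_2,u'v_1,u'v_2$ and their images are MSO-definable in the extended tree. So ``this image has length $i$'' is a counting property. So is ``its $i$-th letter is $b$'': guess an output position and count the positions before it.

Given words $a,b$ and $i\in\mathbb Z$, call $(a[|a|+i],b[|a|+i])$ their $i$-th \emph{column}, where words are padded by one fresh symbol on the left and by another on the right. The element $a^{-1}b$ determines, and is determined by, the indexed sequence of columns starting from the first column with two different entries. Hence $a^{-1}b\ne a'^{-1}b'$ iff there are $i\le j$ such that column $i$ of one of the two pairs has different entries, and the two pairs differ in column $j$. This expresses $\delta(uv_1,uv_2)\ne\delta(u'v_1,u'v_2)$ as a counting property, since the cases involving $\bot$ are MSO-definable. Similarly, $|\hat f(u)|<i$ holds iff some $f(uv_1)$ is shorter than $i$ or differs from some $f(uv_2)$ at a position at most $i$.

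It remains to eliminate the existential quantification over the attached subtrees. Take a deterministic bottom-up automaton for $\varphi$. For each state $q$, the cardinality vectors of the annotated trees that evaluate to $q$ form a semilinear set $S_q$. The pairs $(n,y)$ such that $y$ is a sum of $n$ elements of $S_q$ form the submonoid generated by $\{1\}\times S_q$, which is effectively semilinear. We may therefore guess only the state at each attachment point, count the points with each state, and let the Presburger formula add their total contribution.
\end{proof}

\subsection{Computing outputs}

\begin{prop}\label{prop:algo}
One can construct an evaluator $M_f$ for $f$ which, after reading a prefix $u$, processes the next letter or the end of the input in space $O(\kappa(u)+1)$.
\end{prop}

\begin{proof}
Assume $\dom(f)\ne\emptyset$. The invariant is that $M_f$ has emitted $\hat f(u)$ and stores a description of size $\kappa(u)$ of some $u'\sim u$. Initially it emits $\hat f(\epsilon)$. On reading a letter $a$, it proceeds as follows.
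\begin{enumerate}
\item If $u'a$ is not a live prefix, reject.
\item Emit $\hat f(u')^{-1}\hat f(u'a)$. This equals $\hat f(u)^{-1}\hat f(ua)$, because $u$ and $u'$ have the same residual.
\item Enumerate descriptions by increasing size, and keep only the first one that denotes a prefix equivalent to $u'a$.
\end{enumerate}
The enumeration stops at size at most $\kappa(u)+O(1)$. At the end of the input, $M_f$ emits $\hat f(u')^{-1}f(u')$ and accepts if $u'\in\dom(f)$, and rejects otherwise. Short completions exist, so $|\hat f(u'a)|=O(|u'|+1)$. By Lemma~\ref{lem:count}, every test and every output letter is computable in space logarithmic in the lengths of the denoted words, that is, in space $O(\kappa(u)+1)$.
\end{proof}

\section{Bounded, Height Bounded and Online Bounded Memory}\label{sec:qual}

\subsection{Pumping}

A \emph{pumped context} is a family of contexts, indexed by $j$, of one of the forms
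\[
E(wE)^j,\qquad x^{4+j},\qquad x^{4+M-j}\ \ (j\le M),
\]
where $E$ is a buffer, $\mu(w)=\mu(E)$ and $\mu(x)$ is idempotent.

\begin{lem}\label{lem:pump}
There is a constant $D$ with the following property. For $j$ in an interval $J\subseteq\Nat$, let $g(j)$ and $g'(j)$ be the delays of two pairs of words, where each of the four words is fixed except for at most two disjoint pumped contexts. If $g(j)=g'(j)$ for $D$ values of $j$, then $g=g'$ on $J$. In particular, if $g$ is not constant, it takes each value fewer than $D$ times.
\end{lem}

\begin{proof}
Consider a product $K_0K_1\cdots K_nK_{n+1}$ of contexts of one idempotent type inside a word, with $n\ge2$. All products of consecutive factors among $K_1,\dots,K_n$ have the same surrounding, hence the same entry-to-exit map. Suppose the head enters $K_1\cdots K_n$ on the outer side. If the map sends this entry to an outer exit, the head leaves without visiting $K_2$. Otherwise it leaves $K_1$ by an inner exit $s$. It then stays in $K_1K_2$ until it leaves $K_2$ by the same exit $s$. As all the maps are equal, it next stays in $K_2K_3$ until it leaves $K_3$ by $s$, and so on. The emitted word therefore has the form
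\[
\psi(K_1)\,\phi(K_1,K_2)\,\phi(K_2,K_3)\cdots\phi(K_{n-1},K_n).
\]
Entries on the inner side are symmetric.

Write $E=P_0PQQ_0$, so that $E(wE)^j=P_0\cdot P(Qw'P)^jQ\cdot Q_0$ with $w'=Q_0wP_0$. By the above, every piece of the middle part that is used has the form $ab^jc$, for all $j\ge0$. The same holds for $x\cdot x^{2+j}\cdot x$, and for the third form with $M-j$ in place of $j$. By Lemma~\ref{lem:subst}, membership in the domain does not depend on $j$. So we may assume that neither delay is $\bot$. Then $g(j)^{-1}g'(j)$ is a product of constants and of $r\le8m$ factors $b^{\pm j}$ with $b\in\Gamma^*$.

Embed the free group in $\mathrm{SL}_2(\mathbb Z)$ by sending the $i$-th letter, $i\ge1$, to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)^i\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)^i$. Words in $\Gamma^*$ have trace at least $2$, hence positive real eigenvalues. Each entry of the matrix of $g(j)^{-1}g'(j)$ minus the identity is thus a sum of at most $2^r+1$ terms $p(j)\xi^j$, with $\xi>0$ and $p$ a real polynomial of degree at most $r$. By Rolle's theorem, such a sum is identically zero or has fewer than $(r+1)(2^r+1)$ real zeros. For the last assertion, take $g'$ constant.
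\end{proof}

\subsection{Deciding BM, HBM and OBM}

A loop in a prefix is \emph{deletable} if removing its core gives an equivalent prefix.

\begin{thm}\label{thm:qual}
Let $f$ be an MSO transduction.
\begin{enumerate}
\item $f$ is HBM iff all horizontal loops in all prefixes are deletable. In that case each $u$ is equivalent to a prefix of tree height $O(\h(u)+1)$.
\item $f$ is OBM iff all closed loops in all prefixes are deletable. In that case each $u$ is equivalent to a prefix of length $O(\hc(u)+1)$.
\item $f$ is BM iff it is HBM and $\dom(f)$ has bounded height. If $f$ is not BM, then the prefixes of length at most $n$ meet $\Omega(n)$ classes.
\end{enumerate}
The three properties are decidable.
\end{thm}

\begin{proof}
Suppose a closed loop $EzE'$ is not deletable. Replace it by $EzE'(EE')^j$, or by $E(zE'E)^jE'$. The two resulting families of prefixes coincide at $j=1$, and some pair of continuations distinguishes them at $j=0$. So one family has a non-constant delay. By Lemma~\ref{lem:pump}, its first $n$ members meet at least $n/D$ classes. They have length $O(n)$ and the same current height. If the loop is horizontal, they also have bounded height. This proves the ``only if'' parts of (1) and (2).

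If all horizontal loops are deletable, delete cores until no such loop remains. This does not increase $\h$. Each branch then consists of at most $\h(u)$ edges that increase the nesting depth, separated by horizontal stretches of fewer than $\rho(1)$ nodes. So the tree height is $O(\h(u)+1)$, and $\kappa(u)\le2^{O(\h(u)+1)}$. If all closed loops are deletable, we can also bring the height of all off-spine subtrees below $\rho(1)$. The length is then $O(\hc(u)+1)$. Proposition~\ref{prop:algo} completes the proof of (1) and (2).

If $f$ is HBM and $\dom(f)$ has bounded height, then $\kappa$ is bounded and $f$ is BM. Otherwise, either some closed loop is not deletable, or $f$ is OBM and live prefixes of every current height exist. In the first case we have found $\Omega(n)$ classes above. In the second, (2) gives a live prefix of current height $d$ and length $O(d+1)$ for each $d$, and these are pairwise inequivalent.

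Finally, let $u'$ be obtained from $u$ by deleting the core of a closed loop. Loops are MSO-definable, and $\langle u,u'\rangle$ is obtained by an MSO transduction from $u$ with the loop marked. By Lemma~\ref{lem:count}, having a non-deletable horizontal or closed loop is a counting property of $u$, so its satisfiability is decidable. Bounded height of a visibly pushdown language is decidable as well~\cite[Section~2]{FGRS19}.
\end{proof}

\section{Optimal Height Bounded Memory Evaluation}\label{sec:opt}

\subsection{Height complexity}

\begin{defi}
The transduction $f$ has \emph{height complexity} $\Theta(\lambda(h))$ if, on inputs of height at most $h$, some evaluator uses memory $O(\lambda(h))$ and every evaluator uses memory $\Omega(\lambda(h))$. Height complexity $2^{\Theta(h)}$ is defined likewise, and $\Theta(1)$ means BM.
\end{defi}

\begin{exa}\label{ex:all}
Start from a visibly pushdown language $D_0$. Using fresh calls $c_1,c_2,\dots$, put
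\[
D_{k}=\{c_{k}x_1c_{k}x_2\cdots c_{k}x_n\,r^n\mid n\ge1,\ x_i\in D_{k-1}\}.
\]
A word of $D_k$ of height at most $h$ has $O(h^k)$ blocks from $D_0$, and it can have $\Omega(h^k)$ independently chosen blocks of height $\Omega(h)$. For $w\in D_k$ and a fresh internal letter $\sigma\in\{a,b\}$, let $f(w\sigma)=\sigma w'$, where $w'$ is $w$ with each block rewritten as in the table. A VPT computes $f$ by guessing $\sigma$.
\begin{center}
\begin{tabular}{lll}
$D_0$ & output for a block & height complexity\\ \hline
$\{0,1\}$ & a copy & $\Theta(h^k)$\\
$\{c^jr^j\mid j\ge1\}$ & a copy & $\Theta(h^k\log h)$\\
binary trees & one letter $1$ per leaf & $\Theta(h^{k+1})$\\
binary trees & a copy & $2^{\Theta(h)}$\\
$\{0,1\}^+$ & a copy & not HBM
\end{tabular}
\end{center}
The lower bounds hold because $\delta(wa,wb)$ determines $w'$. For the upper bounds, check membership in $D_k$ and store $w'$, with one binary counter per block in the second and third rows. In the third row the pending output is exponentially long, yet polynomial memory suffices.
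\end{exa}

\subsection{Transfers and counters}

The patterns defined below correspond to the first three rows of the table.

Give each node the \emph{label} $\min(\text{rank},3k_0)$. Correctness of this labelling is MSO-definable, so a deterministic bottom-up tree automaton checks it. The \emph{refined kind} of a labelled segment consists of its kind, the label of its top, and the map it induces on the states of that automaton. Refined kinds compose, and there are finitely many. By Ramsey's theorem there is $\rho'$ such that any $\rho'$ nodes on a branch delimit consecutive segments $A,x,B$ of the same idempotent refined kind. Put $s_0=\rho'2^{\rho'}$.

A \emph{site} is a segment $Ax^jB$, with $j\ge0$, where $A,x,B$ have the same idempotent kind and at most $s_0$ nodes each. We call $x$ its \emph{base} and $j$ its \emph{exponent}. The kind of a site does not depend on $j$.

Consider a closed site. Every copy of $x$ is the middle factor of a factorisation of the site into three contexts of type $\mu(x)$. By Lemma~\ref{lem:subst}, all copies contribute equally to the lengths of the pieces of the site, and the contributions of $A$ and $B$ do not depend on $j$. So if a (bi)context $K$ contains the site, the vector of the lengths of its pieces is an affine function of $j$. The coefficient of $j$ is the \emph{slope} of the site in $K$.

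A site that is not closed lies in a spine segment $z$, and $\ell$ divides $\hc(A)$, $\hc(x)$ and $\hc(B)$. In $z\otimes\theta$, for $\theta\in\mathcal P$, the site becomes $(A\otimes\theta')(x\otimes\theta')^j(B\otimes\theta')$ for a shift $\theta'$ of $\theta$, and the rest does not depend on $j$. These three factors have the same idempotent type, so the slope in $z\otimes\theta$ is defined in the same way.

Slopes range over a finite set that depends only on $f$. They do not change when a context disjoint from the site is replaced by one of the same type, or when the exponent of a disjoint site is modified.

\begin{defi}
Two disjoint sites with the same base $x$ in a segment $z$ are \emph{matched} in $z$ if one of the following holds:
\begin{enumerate}
\item[(a)] $z$ is off the spine, and the sites have equal slopes in $z$;
\item[(b)] $z$ is on the spine, $x$ is closed, and for every idempotent $g\in\tau(z)$ there is a closing $t_g$ over $\Lambda$ such that $\mu(z\otimes t_g)=g$ and the sites have equal slopes in $z\otimes t_g$;
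\item[(c)] $x$ is not closed, and the sites have equal slopes in $z\otimes\theta$ for every $\theta\in\mathcal P$.
\end{enumerate}
\end{defi}

By the pigeonhole principle there is a constant $R$ such that \emph{among any $R$ disjoint sites with the same base in a segment, two are matched}. In case (b), fix the closings $t_g$ first.

\begin{defi}\label{def:patterns}
Let $k\ge1$. A \emph{transfer of order $k$} consists of a prefix, $k$ nested loops in it, and two sites matched in the innermost core, such that for some $j,j'\ge0$ the pairs of exponents $(j+1,j')$ and $(j,j'+1)$ give inequivalent prefixes.

It is a \emph{counter of order $k$} if moreover $j,j'\ge4$ and the sites lie in two different side subtrees of the innermost core. It is a \emph{deep counter of order $k$} if, in addition, each of these side subtrees contains $2k_0$ loops nested around the top of its site.

A \emph{deep counter of order $0$} is a single site, with $2k_0$ off-spine loops nested around its top, such that for some $j\ge4$ the exponents $j$ and $j+1$ give inequivalent prefixes.
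\end{defi}

\subsection{Deciding the patterns}

\begin{lem}\label{lem:decide}
Given $f$ and $k$, it is decidable whether there is a transfer, a counter or a deep counter of order $k$.
\end{lem}

\begin{proof}
Let $u$ be the prefix with exponents $(j,j'+1)$, and $u'$ the one with exponents $(j+1,j')$. Mark in $u$ the boundedly many nodes that delimit the loops and sites. Being a loop or a site is MSO-definable. So is being matched: closings over $\Lambda$ are labellings of the pending calls, and a slope is determined by $A,x,B$, the position modulo $\ell$ and $\theta$ where relevant, and the entries of the site that each walk uses.

The tree $\langle u,u'\rangle$ is obtained from the marked tree by an MSO transduction. Indeed, only one segment of bounded size is moved, so every other pending call changes level by at most $s_0$. By Lemma~\ref{lem:count}, the whole pattern is a counting property, and we test its satisfiability. Order $0$ is treated in the same way.
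\end{proof}

\subsection{Computing the height complexity}

Omitting the outermost loop turns a pattern of order $k+1\ge2$ into one of order $k$. So if there is no transfer of order $k_0+1$, all patterns have order at most $k_0$. In that case let $\kt$, $\kc$ and $\kd$ be the largest orders of a transfer, a counter and a deep counter. If there is none, we put $\kt=0$, $\kc=0$ and $\kd=-1$, respectively.

\begin{thm}\label{thm:main}
Let $f$ be an MSO transduction. Exactly one of the following cases holds.
\begin{enumerate}
\item $f$ is not HBM.
\item $f$ is BM.
\item $f$ is HBM and has a transfer of order $k_0+1$. Then its height complexity is $2^{\Theta(h)}$.
\item $f$ is HBM, is not BM, and has no transfer of order $k_0+1$. Then its height complexity is $\Theta(\lambda(h))$, where
\[
\lambda(h)=h^{\kt}+h^{\kc}\log h+h^{\kd+1}.
\]
\end{enumerate}
The case and the numbers $\kt,\kc,\kd$ are computable from $f$. In cases (2)--(4), the evaluator $M_f$ attains the upper bound.
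\end{thm}

\begin{proof}
Computability follows from Theorem~\ref{thm:qual} and Lemma~\ref{lem:decide}. By Proposition~\ref{prop:algo}, the upper bounds reduce to bounds on $\kappa$. These are given by Theorem~\ref{thm:qual} in cases (2) and (3), and by Proposition~\ref{prop:upper} below in case (4).

The lower bounds are proved in Section~\ref{sec:lower}. In case (3) the bound is Lemma~\ref{lem:exp}, which also shows that $f$ is not BM. In case (4), Theorem~\ref{thm:qual}(3) gives $\Omega(\log h)$. Lemma~\ref{lem:tc} gives $\Omega(h^{\kt})$ if $\kt\ge1$ and $\Omega(h^{\kc}\log h)$ if $\kc\ge1$. Lemma~\ref{lem:deep} gives $\Omega(h^{\kd+1})$ if $\kd\ge0$.
\end{proof}

\begin{cor}
It is decidable whether an MSO transduction, and in particular a functional VPT, can be evaluated with memory polynomial in the height. If it cannot, every evaluator needs memory $2^{\Omega(h)}$.
\end{cor}

The upper bound rests on two lemmas about trees. A \emph{fork} of a set $X$ of nodes is a node with two children whose subtrees both meet $X$.

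\begin{lem}\label{lem:comb}
For all $k\ge0$ and $r\ge1$ there is a constant $C$ with the following property. Let $X$ be a set of nodes of a subtree in which each branch has at most $H\ge1$ nodes that are in $X$ or are forks of $X$. If $|X|>CH^k$, then the subtree contains $k+1$ nested loops such that
\begin{itemize}
\item $r$ different side subtrees of the innermost core meet $X$, or
\item the innermost core has $r$ nodes of $X$ on its axis, and its bottom is in $X$.
\end{itemize}
If $X$ is an antichain, the first alternative holds.
\end{lem}

\begin{proof}
Let $k=0$. If some branch has $\rho(r)$ forks or $\rho(r)$ nodes of $X$, the definition of $\rho$ gives the loop. Otherwise $|X|\le\rho(r)2^{\rho(r)}$.

Let $k\ge1$, and let $U$ be the set of nodes whose subtree contains $k$ nested loops as in the statement. This set is closed under ancestors. If some branch has $\rho(1)$ nodes with two children in $U$, we obtain a loop that surrounds a node of $U$, and we are done. Otherwise $U$ is covered by $2^{\rho(1)}$ branches, so it contains $O(H)$ nodes of $X$. A maximal subtree outside $U$ that meets $X$ hangs from a fork or from a leaf of $U$, unless $U$ is empty. So there are $O(H)$ such subtrees. By induction each contains $O(H^{k-1})$ nodes of $X$. Hence $|X|=O(H^k)$.
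\end{proof}

If $X$ is the set of tops of disjoint sites, then in both alternatives the innermost core contains $r$ whole sites. We also note that
\begin{equation}\label{eq:rank}
\text{a tree of tree height $H$ has $O(H^{d+1})$ nodes of rank at most $d$.}
\end{equation}
Indeed, these nodes are closed under ancestors, and the lowest ones form an antichain of size $O(H^d)$ by Lemma~\ref{lem:comb}.

A \emph{labelled site} is a site in a labelled tree whose segments $A,x,B$ have the same idempotent refined kind, all copies of $x$ being labelled identically. Changing its exponent preserves the correctness of the labelling.

\begin{lem}\label{lem:sites}
If a family of $n$ disjoint labelled sites of exponent $1$ cannot be extended, then the tree has $O(n+1)$ nodes.
\end{lem}

\begin{proof}
Let $U$ consist of the root, the nodes of the sites and their ancestors. Each subtree outside $U$ has tree height less than $\rho'$. Otherwise it has a subtree of tree height exactly $\rho'$, which contains a further site. Removing from $U$ the nodes of the sites and the nodes with two children in $U$ leaves $O(n+1)$ paths. The side subtrees along these paths have fewer than $2^{\rho'}$ nodes. So each path has fewer than $\rho'$ nodes, by the choice of $s_0$. Hence $|U|=O(n+1)$, and the claim follows.
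\end{proof}

\begin{prop}\label{prop:upper}
If $f$ is HBM and has no transfer of order $k_0+1$, then $\kappa(u)=O(\lambda(\h(u)+2))$. If $f$ has no transfer of order $1$, whether or not it is HBM, then $\kappa(u)=O(\log(|u|+2))$.
\end{prop}

\begin{proof}
We begin with the first statement. By Theorem~\ref{thm:qual} we may assume that $u$ has tree height at most $H$, where $2\le H=O(\h(u)+2)$.

\smallskip\noindent\emph{Normalisation.}
We maintain a correctly labelled tree equivalent to $u$, together with a family of disjoint labelled sites with positive exponents. Its \emph{skeleton} is obtained by setting all exponents to $1$. Two sites are \emph{alike} if they have the same labelled base, and a site is \emph{large} if its exponent exceeds $4$. Start from $u$ and the empty family, and apply the following rules as long as possible. Rules (R2)--(R4) may be used only when the result is equivalent to $u$.
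\begin{enumerate}
\item[(R1)] Add a site of exponent $1$ to the family.
\item[(R2)] Change the exponents $(j,j')$ of two alike sites to $(j+j',0)$, and drop the second site from the family.
\item[(R3)] Change the exponents $(j,j')$ of two alike large sites to $(j+j'-4,4)$.
\item[(R4)] Change the exponent of a large site to $4$.
\end{enumerate}
The process terminates. Rule (R2) shrinks the skeleton, (R1) adds a site to an unchanged skeleton, and the other rules keep both and reduce the number of large sites. Neither the tree height of the skeleton nor the number of nodes with a given label ever increases.

Consider the final tree. The tops of the sites and their forks are arranged as in the skeleton, so Lemma~\ref{lem:comb} applies to them with the bound $H$. If there are $n$ sites, the skeleton has $O(n+1)$ nodes by Lemma~\ref{lem:sites}. Each site contributes at most two powers to a description, so
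\begin{equation}\label{eq:cost}
\kappa(u)=O\Bigl(n+1+\sum_{\text{large sites}}\log(\text{exponent})\Bigr).
\end{equation}
There are boundedly many labelled bases, and we treat one at a time.

\smallskip\noindent\emph{The number of sites.}
Suppose the innermost core of $k$ nested loops contains $R$ alike sites. Two of them are matched. Rule (R2) does not apply to them, so moving the copies of the base one at a time changes the class at some step. This is a transfer of order $k$. By Lemma~\ref{lem:comb} we get $n=O(H^{\kt})$. The same lemma with $k=0$ shows that
\begin{equation}\label{eq:few}
\text{a subtree whose root has rank at least $\kt$ contains $O(1)$ sites.}
\end{equation}

\noindent\emph{The exponents.}
Let $d$ be the label of the top of the base, which is also that of the tops of the sites. The sum of the exponents is at most the number of nodes labelled $d$ in $u$. By~\eqref{eq:rank}, this number is $O(H^{d+1})$ if $d<3k_0$. It is always at most $2^H$.

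If $d<\kt$, the sites therefore contribute $O(H^{\kt})$ to~\eqref{eq:cost}.

If $\kt\le d<3k_0$, let $X$ be the antichain of the highest tops of large sites. By~\eqref{eq:few}, there are $O(|X|)$ large sites. We claim that $|X|=O(H^{\kc})$. Otherwise Lemma~\ref{lem:comb} gives $\kc+1$ nested loops with $R$ large sites in different side subtrees of the innermost core. Two of these sites are matched, and (R3) does not apply to them. This yields a counter of order $\kc+1$, a contradiction. Each exponent has $O(\log H)$ bits, so the contribution is $O(H^{\kc}\log H)$.

If $d=3k_0$ and $\kd=-1$, there is no large site, since (R4) would apply to it. If $d=3k_0$ and $\kd\ge0$, assign to each large site the highest ancestor of its top that has rank at least $k_0$. These ancestors form an antichain $X$, whose forks are forks of the tops of the sites. As $\kt\le k_0$, there are $O(|X|)$ large sites by~\eqref{eq:few}. Of $3k_0$ loops nested around a site, the inner $2k_0$ lie in the subtree of the assigned ancestor. So the argument of the previous case now produces a \emph{deep} counter, and shows that $|X|=O(H^{\kd})$. Each exponent has $O(H)$ bits, so the contribution is $O(H^{\kd+1})$. This proves the first statement.

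For the second statement, normalise $u$ itself. Lemma~\ref{lem:comb} with $k=0$ gives $n=O(1)$ regardless of the tree height, and all exponents are at most $|u|+1$. We conclude by~\eqref{eq:cost}.
\end{proof}

\section{Lower Bounds on Memory}\label{sec:lower}

We first show that repeating a loop $n$ times multiplies the information in its core by $\Omega(n)$. We then apply this to each pattern.

\subsection{Repeating a loop}

\begin{lem}\label{lem:amp}
There are constants $\gamma>0$ and $n_0$ with the following property. Let $E,E'$ be buffers of the same type, let $Z$ be a balanced set of bicontexts of that type, and put $Y_z=EzE'$. Suppose $\env{Y_z}$ takes at least $K\ge2$ values for $z\in Z$. Then for every $n\ge n_0$ there is $1\le n'\le n$ such that $\env{Y_{z_1}\cdots Y_{z_{n'}}}$ takes at least $K^{\gamma n}$ values for $z_1,\dots,z_{n'}\in Z$.
\end{lem}

\begin{proof}
We may assume that $Z$ has $K$ elements, with distinct values. Fix $o\in Z$. Let $K(a,b)\le K$ be the number of values of $z\mapsto\env{Y_o^aY_zY_o^b}$. Both $Y_o^aE=E(oE'E)^a$ and $E'Y_o^b=E'(EoE')^b$ are pumped. Suppose $z$ and $z'$ give equal values at all points $(a,b)$ of a $D\times D$ square. By Lemma~\ref{lem:pump}, applied to $a$ and then to $b$, they give equal values at $(0,0)$, so $z=z'$. Hence the product of the $K(a,b)$ over any such square is at least $K$. The region $a+b<n$ contains $\lfloor n/2D\rfloor^2$ disjoint squares. So for some $n'\le n$,
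\begin{equation}\label{eq:diag}
\prod_{i=1}^{n'}K(i-1,n'-i)\ \ge\ K^{\lfloor n/2D\rfloor^2/n}.
\end{equation}

Write $\env{Y_{z_1}\cdots Y_{z_{n'}}}=F_1^{-1}F_2$, where $F_1,F_2$ are the two outputs. They are defined, because membership in the domain depends only on types and $K\ge2$. As $Z$ is balanced, Lemma~\ref{lem:subst} shows that $F_1$ and $F_2$ have fixed lengths and that the letter at each position depends on at most one $z_i$. Let $p$ be the largest number such that their first $p$ letters agree for \emph{all} choices of the $z_i$. Remove these letters to obtain $G_1$ and $G_2$. The delay is $G_1^{-1}G_2$. The letters of $G_1,G_2$ that depend on $z_i$ determine the delay when all other variables equal $o$. So together they take at least $K(i-1,n'-i)$ values.

If $G_1$ and $G_2$ are both nonempty, fix at most two variables so that their first letters differ. In all cases $G_1^{-1}G_2$ is now reduced, so the delay determines $G_1$ and $G_2$. The number of delays is therefore at least the product in~\eqref{eq:diag} divided by $K^2$. This is at least $K^{\gamma n}$ for suitable $\gamma$ and $n_0$.
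\end{proof}

\subsection{Repeating a loop on the spine}

\begin{lem}\label{lem:tests}
Every set $\mathcal E$ of environments has a finite subset $\mathcal E_0$ such that two bicontexts with equal values in all environments of $\mathcal E_0$ have equal values in all environments of $\mathcal E$.
\end{lem}

\begin{proof}
Fix the types of $K$ and $K'$, for which there are finitely many choices. Use the embedding in $\mathrm{SL}_2(\mathbb Z)$, where inversion is linear. By Lemma~\ref{lem:subst}, each condition $\env{K}=\env{K'}$ is always true, always false, or a system of polynomial equations in the matrix entries of the pieces of $K$ and $K'$. Hilbert's basis theorem applies.
\end{proof}

\begin{lem}\label{lem:spinepump}
Let $E$ be a spine buffer of profile $e$.
\begin{enumerate}
\item For every closing $t$ of $E$, we can write $E=E_1E_2E_3$ and $t=t_1t_2t_3$, where each $E_i$ is a nonempty group of the $N$ factors of $E$, and $E_2\otimes t_2$ is a buffer of some type $g\in e$.
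\item Let $\tau(w)=e$, $\hc(\alpha)=\hc(\alpha')$ and $\hc(\beta)=\hc(\beta')$. If $\alpha E(wE)^j\beta\sim\alpha'E(wE)^j\beta'$ for all $j\ge1$, then $\alpha E\beta\sim\alpha'E\beta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is the choice of $N$. For (2), take a pair of continuations of $\alpha E\beta$. It induces the same closing $t$ of $E$ in both words, and we split $t$ as in (1). The prefix $w'=E_3wE_1$ has profile $e$, so it has a closing $t'$ with $\mu(w'\otimes t')=g$. Then
\begin{equation}\label{eq:spinepump}
E(wE)^j\otimes t_1t_2(t't_2)^jt_3=(E_1\otimes t_1)\,(E_2\otimes t_2)\bigl((w'\otimes t')(E_2\otimes t_2)\bigr)^j\,(E_3\otimes t_3).
\end{equation}
The middle part is pumped, and for $j=0$ the whole bicontext is $E\otimes t$. Lemma~\ref{lem:pump} gives equality of the delays at $j=0$.
\end{proof}

\begin{lem}\label{lem:spineamp}
The constants $\gamma$ and $n_0$ can be chosen so that the following also holds. Let $E,E'$ be spine buffers of profile $e$. Let $Z$ be a set of prefixes of profile $e$ and equal current height. Assume that for each idempotent $g\in e$ there is a closing $t_g$ such that $\{z\otimes t_g\mid z\in Z\}$ is balanced of type $g$. Suppose that one pair of continuations gives at least $K\ge2$ delays on the prefixes $\alpha EzE'\beta$.

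Then for every $n\ge n_0$ there are $K^{\gamma n}$ pairwise inequivalent prefixes
\[
\alpha_0\,(Pz_1P')\cdots(Pz_{n'}P')\,\beta_0\qquad(z_i\in Z,\ n'\le n),
\]
where $(\alpha_0,P,P',\beta_0)$ is $(\alpha,E,E',\beta)$ or belongs to a finite list that depends only on $f$.
\end{lem}

\begin{proof}
Assume that $Z$ has $K$ elements, with distinct delays. A \emph{$g$-test} is an environment of the form $L\mapsto\env{FLF'}$, where $\mathcal C$ is a spine environment and $F=P\otimes p$ and $F'=P'\otimes p'$ are buffers of type $g$. Write $z\equiv z'$ if, for each idempotent $g\in e$, the bicontexts $z\otimes t_g$ and $z'\otimes t_g$ have equal values in all $g$-tests. By Lemma~\ref{lem:tests}, a list of $T$ tests depending only on $f$ suffices to determine $\equiv$.

If $\equiv$ has at least $\sqrt K$ equivalence classes, some test of the list takes at least $K^{1/(2T)}$ values. Lemma~\ref{lem:amp}, applied to that test, gives the result.

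Otherwise we restrict $Z$ to one $\equiv$-class, with at least $\sqrt K$ elements. Put $Y_z=EzE'$. For $a,b\ge0$ we define a pair of continuations for the prefixes
\[
\alpha\;Y_{z_1}\cdots Y_{z_a}\;Y_z\;Y_{z'_1}\cdots Y_{z'_b}\;\beta .
\]
Keep the given closings of $\alpha$, $z$ and $\beta$, and the given final well-nested words. Split $E$ and its given closing as in Lemma~\ref{lem:spinepump}(1), obtaining a type $g$. We have
\[
Y_{z_1}\cdots Y_{z_a}E=E_1E_2\,(E_3z_1E'E_1\,E_2)\cdots(E_3z_aE'E_1\,E_2)\,E_3 .
\]
Close the first $E_1$ by $t_1$, the last $E_3$ by $t_3$, each $E_2$ by $t_2$, and each $z_i$ by $t_g$. Close the remaining factors $E_3,E',E_1$ by fixed closings of type $g$. Treat $E'Y_{z'_1}\cdots Y_{z'_b}$ in the same way, starting from the given closing of $E'$.

Each $z_i$ and each $z'_i$ now sits in a test. Replacing them one at a time shows that the delay depends only on $a$, $b$ and $z$. Let $K(a,b)$ be the number of its values. When all $z_i,z_i'$ are equal, the words are pumped in $a$ and in $b$, as in~\eqref{eq:spinepump}. For $a=b=0$ we recover the given continuations. As in Lemma~\ref{lem:amp}, we obtain~\eqref{eq:diag} with $\sqrt K$ in place of $K$.

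For the resulting $n'$, the continuations with $(a,b)=(i-1,n'-i)$ distinguish $K(i-1,n'-i)$ choices of the $i$-th core, whatever the other cores are. So the number of classes is at least the product in~\eqref{eq:diag}.
\end{proof}

Call a set $Z$ of replacements for the core of a loop \emph{admissible} if its elements have the kind of that core and
\begin{itemize}
\item the loop is off the spine and $Z$ is balanced, or
\item the loop is on the spine and $Z$ satisfies the assumptions on $Z$ and the $t_g$ in Lemma~\ref{lem:spineamp}.
\end{itemize}

\begin{cor}\label{cor:nested}
Consider $k\ge1$ nested loops and an admissible set $Z$ for the innermost one, on which one pair of continuations gives $K\ge2$ delays. Suppose that for each $z\in Z$ the tree height is at most $H$ and the axes of the loops have at most $a$ nodes. Then for all $n\ge n_0$ there are $K^{(\gamma n)^k}$ pairwise inequivalent prefixes of tree height $H+O(kna)$. If $k=1$ and $Z$ is a fixed finite set, they have length $O(n)$.
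\end{cor}

\begin{proof}
Process the loops from the inside out. At an off-spine loop, apply Lemma~\ref{lem:amp} with the given continuations. The products $Y_{z_1}\cdots Y_{z_{n'}}$ form a balanced set of contexts with the type of that loop. By Lemma~\ref{lem:subst}, inserting them in the core of the next loop gives an admissible set. If the outermost loop is on the spine, finish with Lemma~\ref{lem:spineamp}. Each step raises the number of delays, or at the last step the number of classes, to the power $\gamma n$. Each step adds $O(na)$ to the tree height.
\end{proof}

\subsection{Moving pending calls}

When the base of a transfer is not closed, we know that the two cores are balanced only under periodic closings. The continuations that distinguish them need not be periodic. We show that either there are exponentially many classes for another reason, or periodic closings suffice.

\begin{lem}\label{lem:shift}
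If there is a transfer whose base is not closed, then the prefixes of length at most $n$ meet $2^{\Omega(n)}$ classes.
\end{lem}

\begin{proof}
The transfer has a single loop, which lies on the spine. Let $z_0,z_1$ be its two cores, put $Y_i=Ez_iE'$, and let $e$ be their profile. We have $\hc(Y_0)=\hc(Y_1)=q\ell$ for some $q\ge1$. Choose a prefix $s$ with $\tau(s)=e$ and $\hc(s)=\ell$, and let $c=s^N$, which is a spine buffer.

\smallskip\noindent\emph{A cancellative semigroup.}
On prefixes of profile $e$, define the product $y\circ y'=ycy'$. Write $y\approx y'$ if $\hc(y)=\hc(y')$ and $\alpha cyc\beta\sim\alpha cy'c\beta$ for all prefixes $\alpha,\beta$. This is a congruence for $\circ$. If $y\circ w\approx y'\circ w$, then $\alpha cy\,c(wc)^j\beta\sim\alpha cy'\,c(wc)^j\beta$ for all $j\ge1$, so $y\approx y'$ by Lemma~\ref{lem:spinepump}(2). Left cancellation is symmetric.

We have $Y_0\not\approx Y_1$. Otherwise the two prefixes $\alpha E(cE)^jz_iE'(cE')^{j'}\beta$, $i=0,1$, would be equivalent for all $\alpha,\beta$ and all $j,j'\ge1$. Two applications of Lemma~\ref{lem:spinepump}(2) would give $\alpha Y_0\beta\sim\alpha Y_1\beta$, contrary to the definition of a transfer.

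Apply Lemma~\ref{lem:tests} to all spine environments and to the bicontexts $cyc\otimes t$. It shows that a finite number $T$ of pairs $(\alpha,\beta)$ suffices in the definition of $\approx$. Let $y,y'$ have profile $e$ and equal current height. Suppose that for every $n$ the $2^n$ products of $n$ factors from $\{y,y'\}$ are distinct modulo $\approx$. Then one of the $T$ pairs gives $2^{n/T}$ inequivalent prefixes of length $O(n)$, and we are done. So we may assume that, for all such $y,y'$, two different sequences of factors of the same length have $\approx$-equal products. Append one more factor to both, and cancel their common initial factors. This gives
\begin{equation}\label{eq:ore}
y\circ w\approx y'\circ w'\quad\text{for some $w,w'$ of profile $e$.}
\end{equation}

\noindent\emph{A periodic closing.}
By~\eqref{eq:ore}, we have $Y_0\circ w\approx s^q\circ w_0$ for some $w,w_0$. Applying~\eqref{eq:ore} again gives $(Y_1\circ w)\circ w'\approx(s^q\circ w_0)\circ w''$ for some $w',w''$. Put $a=w\circ w'$, $b_0=w_0\circ w'$ and $b_1=w_0\circ w''$. Then
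\begin{equation}\label{eq:common}
Y_i\circ a\approx s^q\circ b_i\qquad(i=0,1).
\end{equation}
Thus $\hc(b_0)=\hc(b_1)$, and $b_0\not\approx b_1$ by cancellation. Choose $\alpha$, $\beta$ and continuations that distinguish $\alpha cb_0c\beta$ from $\alpha cb_1c\beta$.

Split the copy of $c$ that precedes $b_i$ into $E_1E_2E_3$ as in Lemma~\ref{lem:spinepump}(1), obtaining a type $g$. Let $t$ be a closing of $s$ over $\Lambda$ with $\mu(s\otimes t)=g$. Replace the buffer $F=E_2\otimes t_2$ by $F((s\otimes t)^{q+N}F)^j$. By Lemma~\ref{lem:pump}, the two delays still differ for some $j\ge1$.

The word between $\alpha$ and $b_i$ is now a power of $s$ with exponent at least $2N+q$. Since $E_2E_3$ has at most $N$ factors $s$, the $q$ factors that precede the last $N$ are all closed by $t$. So the two prefixes have the form $\alpha'c\,s^q\,c\,b_i\,c\beta$, with $s^q$ closed by $t^q$. By~\eqref{eq:common}, the same continuations distinguish the two prefixes $\alpha'c\,Y_i\,c\,a\,c\beta$. In these, $Y_i$ is closed by $t^q$.

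Let $\theta=t^\omega\in\mathcal P$. We have found a spine environment that distinguishes the two bicontexts
\[
Y_i\otimes\theta=(E\otimes\theta)(z_i\otimes\theta)(E'\otimes\theta).
\]
By the definition of $\nu$, the outer factors are buffers, and all three factors have the same type. The set $\{z_0\otimes\theta,z_1\otimes\theta\}$ is balanced, because the sites are matched. Lemma~\ref{lem:amp} gives $2^{\gamma n}$ inequivalent prefixes of length $O(n)$.
\end{proof}

\subsection{The cost of each pattern}

\begin{lem}\label{lem:tc}
Let $k\ge1$. A transfer of order $k$ forces memory $\Omega(h^k)$ on inputs of height at most $h$, and memory $\Omega(n)$ on inputs of length at most $n$. A counter of order $k$ forces memory $\Omega(h^k\log h)$.
\end{lem}

\begin{proof}
If the base is not closed, then $k=1$ and Lemma~\ref{lem:shift} applies. Otherwise, since the sites are matched, the cores with a given sum of the two exponents form an admissible set. For a transfer, apply Corollary~\ref{cor:nested} with $K=2$ and $n=\Theta(h)$. For the bound in terms of length, keep only the innermost loop.

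For a counter, fix distinguishing continuations and let $g(j,j')$ be the delay for exponents $j,j'\ge4$. We have $g(j+1,j')\ne g(j,j'+1)$ for some $j,j'$. Keep this $j'$ fixed. By Lemma~\ref{lem:pump}, the inequality fails for fewer than $D$ values of $j\ge4$. So every interval $[M_0,M_0+D]$ with $M_0\ge j'+5$ contains an $M$ for which $j\mapsto g(j,M-j)$ is not constant on $[4,M-4]$. By Lemma~\ref{lem:pump} again,
\begin{equation}\label{eq:values}
j\mapsto g(j,M-j)\ \text{ takes at least $(M-7)/D$ values.}
\end{equation}
With $M=\Theta(h)$ and $n=\Theta(h)$, Corollary~\ref{cor:nested} gives $h^{\Omega(h^k)}$ inequivalent prefixes of height $O(h)$. Here the axes have bounded length because the sites lie in side subtrees.
\end{proof}

The two remaining bounds use the fact that $k_0$ nested loops can be turned into arbitrarily many.

\begin{lem}\label{lem:deepen}
Let $L_1,\dots,L_{k_0}$ be nested around a node $p$. There is an off-spine loop $Y$, whose axis lies between the top of $L_1$ and $p$, with the following property. Replacing $Y$ by $Y^{j+1}$ gives a tree of size $O(j+1)$ with $j+1$ off-spine loops nested around $p$, and the lengths of their axes do not depend on $j$. This replacement is a pumping of a buffer disjoint from the subtree at $p$.
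\end{lem}

\begin{proof}
Let $q_i$ be the top of $L_i$. The $\rho(1)$ nodes $q_2,\dots,q_{k_0}$ are off the spine and on the branch to $p$. They delimit a loop $Y=EzE'$ whose core contains the segment from some $q_i$ to $q_{i+1}$. This segment contains all of $L_i$ except the subtree at $q_{i+1}$, which lies in a side subtree of the core of $L_i$. Seen from any copy of $Y$ in $Y^{j+1}$, that subtree has changed only by the replacement of $E'$ with some $E'Y^r$, which has the same type. So each copy of $L_i$ is a loop, and it surrounds the later copies and $p$. Finally, $Y^{j+1}=E(zE'E)^jzE'$.
\end{proof}

A \emph{deep replacement} replaces an off-spine segment $K$, whose top has rank at least $k_0$, by a context $K'$ such that $\{K,K'\}$ is balanced.

\begin{lem}\label{lem:exp}
If some deep replacement changes the class of some prefix, then every evaluator needs memory $2^{\Omega(h)}$. This is the case if there is a transfer of order $k_0+1$.
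\end{lem}

\begin{proof}
Fix distinguishing continuations, and apply Lemma~\ref{lem:deepen} to the top of $K$. By Lemma~\ref{lem:pump}, the delays remain different for all but fewer than $D$ values of $j$. The two resulting cores of the innermost loop form a balanced set. Apply Corollary~\ref{cor:nested} with a constant $n\ge\max(n_0,2/\gamma)$. It gives $2^{2^{j+1}}$ inequivalent prefixes of height $O(j+1)$. In a transfer of order $k_0+1$, exchanging the two versions of the innermost core is a deep replacement.
\end{proof}

\begin{lem}\label{lem:deep}
A deep counter of order $k\ge0$ forces memory $\Omega(h^{k+1})$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}, we may assume that all deep replacements preserve classes. The idea is to use exponents as large as $2^h$, and then to spread each of them over a subtree of height $O(h)$. Fix continuations that witness the inequivalence in Definition~\ref{def:patterns}.

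\smallskip\noindent\emph{Making room.}
Treat each of the one or two sites as follows. Apply Lemma~\ref{lem:deepen} to the inner $k_0$ of its $2k_0$ loops, with $j\in[h,h+D]$ chosen by Lemma~\ref{lem:pump} so that the two delays remain different. Number the resulting loops $L_1,L_2,\dots$ from the inside out. Write $L_i(r)$ for the current $i$-th loop when the site has exponent $r$. For $i=1,\dots,h$ in turn, replace $L_i(r)$ by
\[
L_i(r)\,L_i(0)^{a_i},\qquad 1\le a_i\le D .
\]
This pumps the second buffer of $L_i$. So by Lemma~\ref{lem:pump} we can choose $a_i$ so that the delays remain different.

All these changes replace contexts disjoint from the sites by contexts of the same type. So the sites are still matched, and the $k$ loops of the counter are still loops, with the same axes. The outer $k_0$ loops around each site also remain, and they surround all the changes made for that site. When the exponents are bounded, the tree height is $O(h)$.

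\smallskip\noindent\emph{Spreading an exponent.}
In $L_i(r)L_i(r')$, each of the two cores is the middle factor of a factorisation into three contexts of the type of the loop. By Lemma~\ref{lem:subst}, the two copies of the site have equal slopes in this product. Hence replacing $L_i(r)L_i(0)$ by $L_i(\lceil r/2\rceil)L_i(\lfloor r/2\rfloor)$ is a deep replacement.

Start from $r\le2^h$ and do this for $i=h$, then for $i=h-1$ inside both halves, and so on. At the end, every copy of the site has exponent at most $1$, and the subtree has tree height $O(h)$. These steps preserve the class of \emph{any} prefix in which the subtree with its outer $k_0$ loops occurs.

\smallskip\noindent\emph{Counting.}
If $k=0$, the exponents in $[4,2^h]$ give at least $(2^h-3)/D$ classes by Lemma~\ref{lem:pump}. After spreading, each is represented by a prefix of height $O(h)$.

If $k\ge1$, take $M\in[2^h-D,2^h]$ satisfying~\eqref{eq:values}. Apply Corollary~\ref{cor:nested} with $K=2^{\Omega(h)}$ and $n=h$. We obtain $2^{\Omega(h^{k+1})}$ inequivalent prefixes, in which the exponents occur inside whole copies of the two side subtrees. Spread the exponent in each copy. This preserves the classes, and the height estimate of Corollary~\ref{cor:nested} now holds with $H=O(h)$.
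\end{proof}

\section{Optimal Online Bounded Memory Evaluation}\label{sec:online}

The same patterns determine the optimal memory for the two other natural parameters of the input.

\begin{thm}\label{thm:length}
Let $f$ be an MSO transduction. Put $\sigma(n)=1$ if $f$ is BM, $\sigma(n)=n$ if $f$ has a transfer of order $1$, and $\sigma(n)=\log n$ otherwise. One can compute which case holds.
\begin{enumerate}
\item On inputs of length at most $n$, the optimal memory is $\Theta(\sigma(n))$.
\item If $f$ is OBM, the optimal memory at current height at most $d$ is $\Theta(\sigma(d))$.
\end{enumerate}
The evaluator $M_f$ attains both bounds.
\end{thm}

\begin{proof}
Computability follows from Theorem~\ref{thm:qual} and Lemma~\ref{lem:decide}. The lower bounds in (1) are Theorem~\ref{thm:qual}(3) and Lemma~\ref{lem:tc}; the latter also shows that the first two cases are disjoint. For the upper bounds, we have $\kappa(u)=O(\sigma(|u|+2))$. This is trivial in the linear case, and it follows from Theorem~\ref{thm:qual} and Proposition~\ref{prop:upper} in the other two.

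The lower bound in (2) follows from that in (1), since $\hc(u)\le|u|$. By Theorem~\ref{thm:qual}(2), each $u$ is equivalent to a prefix of length $O(\hc(u)+1)$. As $\kappa$ depends only on the class, $\kappa(u)=O(\sigma(\hc(u)+2))$. Proposition~\ref{prop:algo} concludes the proof.
\end{proof}

\section{Conclusion and Remarks}

The optimal one-pass memory of an MSO transduction of nested words can be computed from its specification, in terms of the height, the length or the current height. The evaluator $M_f$ is optimal for the three parameters at once, and its construction does not depend on the classification. By Example~\ref{ex:all}, functional VPTs already realise every height complexity that MSO transductions can have.

\subsection*{Further Directions}
Our results treat the transduction as fixed and measure only space. We give no useful bound on the cost of the classification, and it would be interesting to determine that cost for VPTs, where the qualitative problems are in coNP~\cite{FGRS19}. The evaluator finds its representatives by exhaustive search, so one may ask for the same memory with fast updates. In the exponential case, we determine the memory only up to a constant factor in the exponent. Finally, our lower bounds concern deterministic evaluators only.

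\end{document}
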